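\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\spn}{\operatorname{span}}

\title{The Coboundary Expansion of Spherical Buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
It is shown that the $k$-th coboundary expansion constant of every finite thick spherical building is at least $\exp(-O(k\log k))$, whatever its type, dimension and thickness. For buildings of classical type and fixed dimension $n$, this constant converges, as the thickness grows, to the same limit as that of the complete $(n+1)$-partite complex. For $k=n-1$ the limit is exactly $(n+1)/2^n$.
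\end{abstract}

\section{Introduction}

Coboundary expansion was introduced by Linial and Meshulam \cite{LM} and by Gromov \cite{G}. Spherical buildings are among its basic examples, and their expansion is the local input in the construction of bounded degree cosystolic expanders \cite{KKL,EK}. This paper concerns the size of their expansion constants.

Let $X$ be a finite pure $n$-dimensional complex. Chains and cochains are augmented and have coefficients in $\FF_2$, and we identify them with their supports. Let $\mu(\sigma)$ be the fraction of $n$-faces that contain $\sigma$. For $\alpha\in C^k(X)$ put
$$|\alpha|=\sum_{\sigma\in\alpha}\mu(\sigma),\qquad |[\alpha]|=\min_{\psi\in C^{k-1}(X)}|\alpha+d\psi|,$$
and call $\alpha$ \emph{minimal} if $|\alpha|=|[\alpha]|$. For $0\le k<n$ let
$$\kappa_k(X)=\min_{|[\alpha]|>0}\frac{|d\alpha|}{|[\alpha]|},\qquad h_k(X)=\frac{k+2}{n-k}\,\kappa_k(X).$$
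Then $h_k(X)$ is the \emph{$k$-th coboundary expansion constant} in the normalization of \cite{LMM}, where the faces of each dimension have total weight one.

A \emph{building} will always mean a finite thick spherical building. We write $q(\Delta)+1$ for the least number of chambers on a panel of $\Delta$. Two examples of dimension $n$ are the complex $A_{n+1}(\FF_q)$ of flags in $\FF_q^{n+2}$ and, for $m\geq 3$, the partition matroid $X_{n,m}$, which is the join of $n+1$ sets of size $m$.

Following Gromov, Lubotzky, Meshulam and Mozes \cite{LMM} proved that the building of a finite group with a BN-pair and Weyl group $W$ satisfies
$$h_k\ge\Big(\tbinom{n+1}{k+2}^2|W|\Big)^{-1}.$$
Dikstein and Dinur \cite{DD} removed the dependence on $n$ in type $A$. Their bound, which also covers homogeneous geometric lattices and other coefficient groups, is $\exp(-O(k^5\log k))$. Degree one expansion in type $C$ is studied in \cite{DDL,BLM}. Our first result applies to all buildings.

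\begin{theorem}\label{uniform}
There is an absolute constant $C$ such that every $n$-dimensional building $\Delta$ satisfies, for all $0\le k<n$,
$$h_k(\Delta)\ge (k+2)^{-C(k+2)}.$$
\end{theorem}

We next turn to exact values. It was conjectured in \cite{LMM} that $h_{n-1}(A_{n+1}(\FF_q))\to1$ as $q\to\infty$; the lower bound proved there is $1/(n+2)!$. Wild \cite{W} disproved the conjecture. He showed that $h_{n-1}(X_{n,m})\le(n+1)/2^n$ when $2^n\mid m$, and obtained the same upper bound, up to $o(1)$, for $A_{n+1}(\FF_q)$. He also improved the earlier lower bounds for $X_{n,m}$, which for large $m$ are about $(n+1)/(2^{n+1}-1)$ \cite{DK,LMM}, but a gap remained already for $n=2$. We show that both of Wild's upper bounds are sharp.

\begin{theorem}\label{partition}
For all $n,m\ge1$,
$$h_{n-1}(X_{n,m})\ge\frac{n+1}{2^n},$$
with equality if $2^n\mid m$.
\end{theorem}

Call a building \emph{non-exceptional} if none of its irreducible factors has type $F_4$, $E_6$, $E_7$ or $E_8$. This class is closed under taking links, and it contains all irreducible buildings of dimension at least $8$.

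\begin{theorem}\label{limit}
Let $0\le k<n$. The limit $\eta(n,k)=\lim_{m\to\infty}h_k(X_{n,m})$ exists, and
$$h_k(\Delta)\longrightarrow\eta(n,k)$$
along every sequence of $n$-dimensional non-exceptional buildings with $q(\Delta)\to\infty$. In particular,
$$\lim_{q\to\infty}h_{n-1}\big(A_{n+1}(\FF_q)\big)=\frac{n+1}{2^n}.$$
\end{theorem}

\noindent{\bf Remarks:}\\
1. The estimates for the partition matroid in \cite[Section 3.1]{LMM} give $1\le1/\eta(n,k)\le\EE\,2^J$, where $J$ is the length of the longest initial segment contained in a random $(k+1)$-subset of $\{1,\dots,n+1\}$. Since $J\le k+1$ and $\Pr(J\ge t)\le(\frac{k+1}{n+1})^t$,
$$\max\Big\{2^{-k-1},\,1-\frac{k+1}{n-k}\Big\}\le\eta(n,k)\le1 .$$
Thus the value $1$ is approached when $k/n\to0$.\\
2. By Wild's upper bound, the constant in Theorem \ref{uniform} must decay exponentially in $k$. Its exponent is therefore optimal up to a factor $O(\log k)$.

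\medskip
Theorem \ref{uniform} is proved in Section \ref{s:lower} and Theorem \ref{partition} in Section \ref{s:part}. Section \ref{s:thick} contains the proof of Theorem \ref{limit}. Section \ref{s:conc} lists what remains open.

\section{A Lower Bound Independent of the Rank}\label{s:lower}

\subsection{Random Apartments}

Let $\Delta$ have Coxeter system $(W,S)$, with $|S|=n+1$. The type of a face is the set of types of its vertices. We write $\Delta(I)$ for the set of faces of type $I$, and $C_I$ for the face of type $I$ of a chamber $C$. If $\mu_I(\beta)$ is the density of a cochain $\beta$ in $\Delta(I)$, then $|\beta|=\sum_I\mu_I(\beta)$.

Every panel of type $S-s$ lies in the same number $q_s+1\ge3$ of chambers. The number of chambers at Weyl distance $y$ from a given one is $q_y$, the product of the $q_s$ along a reduced word for $y$. By the Feit--Higman theorem \cite{FH}, each irreducible factor of $W$ is crystallographic or dihedral of order $16$. See \cite{AB,P} for the standard facts on buildings used below.

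View the Coxeter complex $\Sigma$ as a fan in $\RR^{n+1}$. Let $\gamma_s$ be the simple roots, regarded as linear forms. Let $C_+=\{\gamma_s\ge0\text{ for all }s\}$, with vertices $\omega_s$, and let $C_-=-C_+$. A \emph{flat} is an intersection of walls. The convex hull of a set of faces is the intersection of the closed half-spaces, bounded by walls, that contain them. We write $\hull(\rho)$ for the convex hull of $\rho$ and $C_-$. For $M\subset S$ the longest element of $W_M$ is $w_M$.

A \emph{chart} is a type preserving isomorphism of $\Sigma$ onto an apartment. Throughout, $a$ is a uniformly random chart.
\begin{enumerate}
\item[(A1)] A chart is determined by the pair $(aC_+,aC_-)$, which is a uniformly random pair of opposite chambers. All but a fraction $O_n(1/q(\Delta))$ of the chambers are opposite to a given one. For $w\in W$, the charts $aw$ and $a$ have the same distribution.
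\item[(A2)] The restriction of a chart to the convex hull of two faces is determined by the images of these two faces.
\item[(A3)] For a chamber $D$ and a face $\sigma$ there is a unique $\rho\in\Sigma$, the \emph{position} of $\sigma$, such that some chart maps $(C_-,\rho)$ to $(D,\sigma)$. Let $D$ and $\sigma\in\Delta(I)$ be uniform and independent, and let $p(\rho)$ be the probability of position $\rho$. Conditioned on this position, $(D,\sigma)$ is distributed as $(aC_-,a\rho)$. For chambers, $p(yC_+)$ is proportional to $1/q_y$.
\end{enumerate}

We use the method of random cones \cite{G,LMM,KM}. Let $\Gamma$ be a subcomplex of the $k$-skeleton of $\Sigma$. Suppose that for each $\rho\in\Gamma$ we have a $|\rho|$-dimensional chain $c_\rho$ in $\hull(\rho)$, such that
\begin{equation}\label{cone}
\partial c_\rho=\rho+\sum_{v\in\rho}c_{\rho-v}.
\end{equation}
Given $\alpha\in C^k(\Delta)$ and a chamber $D$, define $\psi_D\in C^{k-1}(\Delta)$ by $\psi_D(a\rho)=\alpha(ac_\rho)$ whenever $aC_-=D$ and $\rho\in\Gamma$, and by $0$ on faces with position outside $\Gamma$. This is well defined by (A2). For a $k$-face $\rho\in\Gamma$, (\ref{cone}) gives
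\begin{equation}\label{homotopy}
(\alpha+d\psi_D)(a\rho)=d\alpha(ac_\rho).
\end{equation}
For any chain $c$ of $\Sigma$ and cochain $\beta$ of $\Delta$ of the same dimension,
\begin{equation}\label{cost}
\Pr\big(\beta(ac)\ne0\big)\le \mu(c,\beta):=\sum_{\zeta\in c}\mu_{\mathrm{type}(\zeta)}(\beta).
\end{equation}
Our cones will lie in flats of low dimension. Put $N_r=(700r)^r$.

\begin{claim}\label{flats}
A flat of dimension at most $r$ contains at most $N_r$ faces. For a given nonempty $J\subset S$, at most $N_{|J|}$ types occur among the faces of all the flats that are spanned by a face of type $J$.
\end{claim}
\begin{proof}
In types $A,B,D$ the walls cut out at most $r^2$ hyperplanes in an $r$-dimensional flat, and any other factor has at most $120$ walls. So there are at most $120r^2$ hyperplanes in general. They define at most $(120er)^r$ regions, each with $2^r$ faces. The flats in the second statement are all $W$-translates of one flat.
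\end{proof}

\subsection{Small Rank}

\begin{proposition}\label{smallrank}
$h_k(\Delta)\ge(n+2)^{-8}N_{k+9}^{-2}$.
\end{proposition}
\begin{proof}
Order $S$ factor by factor, using the standard order within each classical factor. Let $\Gamma$ be the $k$-skeleton of $\Sigma$. For $\rho\in\Gamma$ let $t$ be the first type for which $\omega_t$ is not a vertex of $\rho$. Let $G_\rho$ be the smallest flat containing $\rho$ and $\omega_t$, and put $B_\rho=G_\rho\cap\hull(\rho)$. If $\rho'\subset\rho$ then $B_{\rho'}\subset B_\rho$.

We first check that $\dim G_\rho\le|\rho|+8$. Only the factor containing $t$ matters, so we may assume that it is classical, of rank $N$, with types $1,\dots,N$. The flat $\spn\rho$ contains $\omega_1,\dots,\omega_{t-1}$. If $t\ge N-1$, it has codimension at most two in this factor. Otherwise $\omega_t=e_1+\dots+e_t$, and $G_\rho$ is obtained from $\spn\rho$ by freeing the coordinate $x_t$. This raises the dimension by at most one, or by at most two in type $D$.

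Next, $\tilde H_{|\rho|-1}(B_\rho)=0$. Indeed, $B_\rho$ is a convex cone containing $\rho$ and $-\omega_t$. As a complex it is contractible or a sphere, so the assertion can fail only if $B_\rho=\spn\rho$. In that case $-\rho\subset\hull(\rho)$, so no simple root is negative on $\rho$, and $\rho$ is a face of $C_+$. But then $\omega_t\in\spn\rho$ is a vertex of $\rho$, a contradiction.

We can now choose $c_\rho$ in $B_\rho$ by induction on $|\rho|$, since the right side of (\ref{cone}) is a cycle in $B_\rho$. Averaging (\ref{homotopy}) over $D$ gives
$$|[\alpha]|\le\sum_{\rho\in\Gamma,\ |\rho|=k+1}p(\rho)\,\mu(c_\rho,d\alpha).$$
Fix $J$ with $|J|=k+2$. A face of type $J$ in $c_\rho$ lies in a face that spans $G_\rho$ and has at most $7$ further vertices. There are at most $(n+2)^7$ possibilities for the type of this face. By Claim \ref{flats} there are thus at most $(n+2)^7N_{k+9}$ possibilities for the type of $\rho$. Each contributes at most $N_{k+9}$ to the coefficient of $\mu_J(d\alpha)$. Hence $|[\alpha]|\le(n+2)^7N_{k+9}^2|d\alpha|$.
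\end{proof}

\subsection{Large Rank}

When $n$ is large we cone off only the faces that are in general position with respect to one vertex of $D$. Let $\epsilon(i,j)$ be the sum of $p(v)$ over the vertices $v\in\Sigma$ of type $j$ that are not in $\lk(\omega_i)$.

\begin{claim}\label{generic}
$\epsilon(i,j)=\epsilon(j,i)$, and $\sum_i\epsilon(i,j)\le c_0$ for an absolute constant $c_0$.
\end{claim}
\begin{proof}
Choose $y\in W$ with probability proportional to $1/q_y$. For $i\ne j$ we have $\epsilon(i,j)=\Pr(y\notin W_{S-i}W_{S-j})$. This is symmetric because $q_y=q_{y^{-1}}$. The event requires that $i$ occur in a reduced word for the shortest element $z$ of $yW_{S-j}$. A given $z$ has probability at most $1/q_z\le2^{-\ell(z)}$, so
$$\sum_i\epsilon(i,j)\le1+\sum_z\ell(z)2^{-\ell(z)}\le1+2\sum_z(2/3)^{\ell(z)}.$$
To bound the last sum we may assume that $W$ is irreducible. By the product formula for Poincar\'e polynomials \cite[Section 3.15]{H}, it is at most $3\prod_r(1-(2/3)^r)^{-1}$, where $r$ runs over the degrees of $W_{S-j}$. This group has at most three irreducible factors, and no degree occurs more than twice in one factor. The product is therefore bounded.
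\end{proof}

\begin{proposition}\label{largerank}
Let $\Lambda=(k+2)N_{k+2}^2$. If $n+1\ge2c_0(k+1+\Lambda)$, then $h_k(\Delta)\ge\frac12N_{k+2}^{-2}$.
\end{proposition}
\begin{proof}
For $i\in S$ let $\Gamma_i$ be the $k$-skeleton of $\lk(\omega_i)$. For $\rho\in\Gamma_i$ of type $I$, the convex cone generated by $\rho$ and $-\omega_i$ is a $W_{S-i}$-translate of
$$\{\gamma_i\le0,\quad\gamma_j\ge0\ \ (j\in I),\quad\gamma_s=0\ \ (s\notin I+i)\}.$$
It is therefore a subcomplex of $\hull(\rho)$. Let $c^i_\rho$ be the sum of its top faces. These chains satisfy (\ref{cone}), and $\mu(c^i_\rho,\beta)=:\mu_{i,I}(\beta)$ depends only on $i$, $I$ and $\beta$. Each face of $c^i_\rho$ spans the same flat as $\rho+\omega_i$. So Claim \ref{flats} gives, for $\beta$ of dimension $r\le k+1$,
\begin{equation}\label{load}
\sum_i\ \sum_{I\not\ni i,\ |I|=r}\mu_{i,I}(\beta)\le\Lambda|\beta|.
\end{equation}

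Let $\alpha$ be minimal, and let $\psi^i_D$ be the cochain defined by these cones. We estimate $\sum_i\EE_D|\alpha+d\psi^i_D|$. By (\ref{homotopy})--(\ref{load}), the faces with position in $\Gamma_i$ contribute at most $\Lambda|d\alpha|$. On a face with position $\rho\notin\Gamma_i$, the value of $\alpha+d\psi^i_D$ is
$$\alpha(a\rho)+\sum_{v:\ \rho-v\in\Gamma_i}\alpha(ac^i_{\rho-v}).$$
Since $\Sigma$ is a flag complex, such a $\rho$ has a vertex outside $\Gamma_i$. By Claim \ref{generic}, the first term contributes at most $c_0(k+1)|\alpha|$. In each of the other terms, $v$ itself is outside $\Gamma_i$. These terms therefore contribute at most $\sum_{i,I,j}\epsilon(i,j)\mu_{i,I}(\alpha)\le c_0\Lambda|\alpha|$. Thus
$$(n+1)|\alpha|\le\Lambda|d\alpha|+c_0(k+1+\Lambda)|\alpha|,$$
and $\kappa_k(\Delta)\ge(n+1)/(2\Lambda)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{uniform}.}
If Proposition \ref{largerank} does not apply, then $n+2\le(k+2)^{O(k+2)}$, and Proposition \ref{smallrank} gives the required bound. \qed

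\section{The Partition Matroid}\label{s:part}

Give $V=V_0\times\dots\times V_n$ the uniform measure. An $(n-1)$-cochain of the join $V_0*\dots*V_n$ is a tuple of functions $\alpha_i:V\to\FF_2$, where $\alpha_i$ does not depend on the $i$-th coordinate. Its coboundary is $\sum_i\alpha_i$. Inside expectations we regard $\FF_2$-valued functions as real functions with values $0,1$. Let $A_i$ be the operator that averages over the $i$-th coordinate.

The main step shows that the support of a coboundary cannot be too sparse along the axis-parallel lines that meet it.

\begin{proposition}\label{lines}
For $n\geq 0$, every coboundary $\beta:V\to\FF_2$ satisfies
$$\sum_{i=0}^n\EE(A_i\beta)^2\ge\frac{n+1}{2^n}\,\EE\beta .$$
\end{proposition}
\begin{proof}
For $n=0$ the function $\beta$ is constant. For $n=1$ it is a sum of two functions of one variable, of densities $s$ and $t$, say. Then $\EE\beta=s+t-2st$, and the left side equals $\EE\beta+(s-t)^2$.

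Let $n\ge2$ and $b=\EE\beta>0$. Put
$$r_i=\EE(A_i\beta)^2/b,\qquad r_{ij}=\EE(A_iA_j\beta)^2/b\le r_j .$$
Fix $i$. For $x\in V_i$ let $\beta_x$ be the corresponding slice of $\beta$. For independent uniform $x,x'\in V_i$, the function $g=\beta_x+\beta_{x'}$ (mod $2$) is a coboundary in the other $n$ coordinates, and its expected density is $2b(1-r_i)$. By induction,
\begin{equation}\label{ind}
\sum_{j\ne i}\EE(A_jg)^2\ge n2^{1-n}\cdot2b(1-r_i).
\end{equation}

To bound the $j$-th term from above, fix all coordinates other than $i$ and $j$. Then $\beta$ is a $0/1$ matrix $M(x,y)$, with row averages $u(x)$, column averages $v(y)$ and average $e$. We have
$$0\le A_jg=u(x)+u(x')-2\EE_yM(x,y)M(x',y)\le u(x)+u(x').$$
Therefore
$$\EE_{x,x'}(A_jg)^2\le2\,\EE_{x,x'}[u(x)A_jg]=2\big(\EE u^2+e^2-2\EE[Muv]\big).$$
By H\"older's inequality on the support of $M$,
$$e^3\le\EE[Muv]\cdot\EE[M/u]\cdot\EE[M/v]\le\EE[Muv];$$
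this is the inequality of \cite{AWM}. Now average over the fixed coordinates. Since $\EE e^3\ge(\EE e^2)^2/\EE e=br_{ij}^2$, we obtain
$$\EE(A_jg)^2\le2b\,(r_j+r_{ij}-2r_{ij}^2)\le2b\,\Phi(r_j),$$
where $\Phi(t)=2t(1-t)$ for $t\le\frac14$ and $\Phi(t)=t+\frac18$ for $t\ge\frac14$.

Substitute this in (\ref{ind}) and average over $i$. As $\Phi$ is concave, the mean $r$ of $r_0,\dots,r_n$ satisfies $\Phi(r)\ge2^{1-n}(1-r)$. If $r\le\frac14$, this says that $r\ge2^{-n}$. If $r>\frac14$, the same holds because $n\ge2$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{partition}.}
We show by induction on $n$ that every coboundary can be written as $\beta=\sum_i\alpha_i$ with $\sum_i\EE\alpha_i\le2^n\EE\beta$. This is clear if $n=0$ or $\beta=0$. Otherwise, by Proposition \ref{lines}, there is an $i$ with $r_i\ge2^{-n}$. Take $\alpha_i=\beta_{x'}$ for a random $x'\in V_i$. For each $x\in V_i$ apply the induction hypothesis to $\beta_x+\beta_{x'}$; this defines the slices at $x$ of the other $\alpha_j$. The expected total density is at most
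$$b+2^{n-1}\cdot2b(1-2^{-n})=2^nb .$$
Since $\tilde H^{n-1}(X_{n,m})=0$, it follows that $\kappa_{n-1}\ge2^{-n}$, that is, $h_{n-1}\ge(n+1)/2^n$.

For completeness we recall Wild's example \cite{W}. Suppose that $2^n\mid m$, and label each $V_i$ evenly by vectors $x_i\in\FF_2^n$. The indicator of $x_0+\dots+x_n=0$ is $\beta=\prod_{t=1}^n(1+\sum_ix_{i,t})$. Each monomial misses some $x_i$, so $\beta$ is a coboundary. Also $A_i\beta=2^{-n}$ for all $i$. If $\beta=\sum_i\alpha_i$, then
$$2^{-n}=\EE\beta\le\sum_i\EE[\alpha_i\beta]=2^{-n}\sum_i\EE\alpha_i .$$
Hence $\kappa_{n-1}\le2^{-n}$. \qed

\section{Buildings of Large Thickness}\label{s:thick}

The argument of Section \ref{s:part} resamples a vertex independently of the others, which cannot be done in a general building. We show that it becomes possible in the limit. In this section $n$ is fixed, all buildings are non-exceptional, and $q=q(\Delta)$. Only finitely many Coxeter types occur.

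\subsection{Two Cut Norms}

For $\phi:\Delta(I)\to[-1,1]$ and a uniformly random chamber $C$, let
\begin{align*}
\|\phi\|_\square&=\max\Big|\EE\,\phi(C_I)\prod_{j\in I}g_j(C_{I-j})\Big|,\\
\|\phi\|_*&=\max\Big|\EE\,\phi(C_I)\prod_{j\in I}f_j(C_{S-j})\Big|.
\end{align*}
The maxima are over functions with values in $[-1,1]$, and they are attained at functions with values $\pm1$. Clearly $\|\phi\|_\square\le\|\phi\|_*$. The geometric content of Theorem \ref{limit} is the following converse.

\begin{proposition}\label{cut}
For every $\epsilon>0$ there are $\delta>0$ and $q_0$, depending only on $\epsilon$ and $n$, such that $q\ge q_0$ and $\|\phi\|_*\ge\epsilon$ imply $\|\phi\|_\square\ge\delta$.
\end{proposition}

Fix $W$, and call $I$ \emph{good} if the proposition holds for functions on $\Delta(I)$. The sets $\emptyset$ and $S$ are good. We will find one good set of each size, and then exchange its elements one at a time. The first step applies the Cauchy--Schwarz inequality along reflections, an idea used for graph norms by Conlon and Lee \cite{CL}.

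Let $F:\Delta(J)\to[-1,1]$. For a set $z$ of faces of $\Sigma$ of type $J$, write
$$\langle z\rangle_F=\EE\prod_{\rho\in z}F(a\rho).$$
This is unchanged when $z$ is translated by $W$. For $M\subset S$ let
$$H_M^\pm=\{\pm\gamma_s\ge0\text{ for all }s\in M\}.$$
Suppose that every face of $z$ lies in $H_M^+$ or in $H_M^-$; this is automatic if $|M|=1$. Let $z^+$ consist of the faces of $z$ that do not lie in $H^-_M$. The \emph{fold} of $z$ along $M$ is $z'=z^+\cup w_Mz^+$.

\begin{claim}\label{fold}
$\langle z\rangle_F^2\le\langle z'\rangle_F+O_n(1/q)$.
\end{claim}
\begin{proof}
Let $\sigma$ be the face of $C_+$ of type $S-M$. Then $H_M^+$ is the convex hull of $C_+$ and $-\sigma$. The element $w_M$ fixes $\pm\sigma$ and interchanges $H_M^+$ and $H_M^-$.

Condition on $a\sigma$ and $a(-\sigma)$, and put $C=aC_+$ and $C'=aw_MC_+$. By (A2), the restrictions of $a$ and $aw_M$ to $H_M^+$ are given by one and the same function of $C$ and of $C'$, respectively. Since $C_-\subset H^-_M$, the pair $(C,C')$ determines $a$. This pair is opposite in the residue of $a\sigma$. Every opposite pair occurs: given $C$ alone, there are $q_{w_S}$ charts, $q_{w_S}/q_{w_M}$ possibilities for $a(-\sigma)$, and $q_{w_M}$ possibilities for $C'$. So $(C,C')$ is within $O_n(1/q)$, in total variation, of a pair of independent uniform chambers of this residue.

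The product over $z$ has the form $P(C)Q(C')$ with $|P|,|Q|\le1$, where $P$ is the product over $z^+$. The product over $z'$ is $P(C)P(C')$. If $\bar P$ is the conditional mean of $P$, then
$$|\langle z\rangle_F|\le\EE|\bar P|+O_n(1/q),\qquad\langle z'\rangle_F=\EE\bar P^2+O_n(1/q).$$
The claim follows.
\end{proof}

\begin{claim}\label{onegood}
For each $1\le m\le n$ there is a good set of size $m$.
\end{claim}
\begin{proof}
Given $I$, put $K=S-I$, let $\tau$ be the face of $C_+$ of type $I$, and let $z_0=W_I\tau$. Call a set $z$ of faces of type $I$ \emph{free} if the following hold: $\gamma_s\le0$ on all faces of $z$ for $s\in K$; the face $\tau$ belongs to $z$; and $\tau$ is the only face of $z$ on whose relative interior all the $\gamma_j$, $j\in I$, are positive. We first show that $I$ is good if some free set can be obtained from $z_0$ by translations and folds.

Suppose that $\|\phi\|_*\ge\epsilon$, as witnessed by functions $f_j$ with values $\pm1$. Let $F=\phi\prod_jf_j$, a function on chambers, so that $|\langle\{C_+\}\rangle_F|\ge\epsilon$. Identify the chambers of $\Sigma$ with $W$. Folding along $s$ replaces a set of chambers by its preimage under the map that sends $y$ to the shorter of $y$ and $sy$. For $s\in I$ these maps preserve $W_I$ and its complement, and a suitable composition of them sends all of $W_I$ to $1$. So $\{C_+\}$ can be folded to $W_IC_+$. In the product over this set each value of $f_j$ occurs twice, whence $\langle W_IC_+\rangle_F=\langle z_0\rangle_\phi$. By Claim \ref{fold}, our free set $z$ satisfies $\langle z\rangle_\phi\ge\delta(\epsilon,n)>0$ for large $q$.

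Every face of $z$ other than $\tau$ lies in $H^-_{K+j}$ for some $j\in I$. This cone is the convex hull of $C_-$ and the face of $\tau$ of type $I-j$. Fix $aC_-$ and put $C=aC_+$. By (A2), the product over $z$ has the form $\phi(C_I)\prod_jg_j(C_{I-j})$. By (A1), it follows that $\langle z\rangle_\phi\le\|\phi\|_\square+O_n(1/q)$. So $I$ is good.

It remains to find the free sets. First let $W$ be irreducible, of rank $N$. In the classical cases we use the standard coordinates, in which $\gamma_s=x_s-x_{s+1}$, except that $\gamma_N=x_N$ in type $B_N$ and $\gamma_N=x_{N-1}+x_N$ in type $D_N$.

\smallskip
(i) \emph{Type $A_N$.} Take $I=\{1,\dots,m\}$, and translate $z_0$ by the transposition of $m+1$ and $N+1$. The resulting faces are the maximal chains of nonempty proper subsets of $\{1,\dots,m,N+1\}$. On all of them $x_{m+1}=\dots=x_N\le x_{N+1}$, which is the condition on $K$. The inequalities $x_1>\dots>x_{m+1}$ hold only on $\tau$.

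\smallskip
(ii) \emph{Type $B_N$, or type $D_N$ with $m\le N-2$.} Take $I=\{1,\dots,m\}$. Then $z_0$ is the barycentric subdivision of the boundary of the simplex with vertices $e_1,\dots,e_{m+1}$. For $t=1,\dots,m$ in turn, discard the faces in $x_t=0$, and add the images of the others under $x_t\mapsto-x_t$. In type $B_N$ this is a fold along a wall. In type $D_N$ it is a translate of the fold along $\{N-1,N\}$: the two cones are $\pm x_t\ge|x_N|$, and $x_N=0$ on all our faces. The result is the subdivided boundary of the cross-polytope with vertices $\pm e_1,\dots,\pm e_m$. All $\gamma_s$ with $s\in K$ vanish on it, and $x_1>\dots>x_m>0$ holds only on $\tau$.

\smallskip
(iii) \emph{Type $D_N$ with $m=N-1$.} Take $I=\{2,\dots,N\}$, so that $z_0$ is the link of $e_1$. Translate it to the link of $e_2$ and fold along the wall $x_1+x_2=0$. No resulting face lies in this wall, and each satisfies
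$$x_2=\max_{t\ne2}|x_t|\qquad\text{or}\qquad-x_1=\max_{t\ne1}|x_t| .$$
In both cases $\gamma_1\le0$. If moreover $x_2>\dots>x_{N-1}>|x_N|$, then $|x_1|=x_2$. Off the wall this means $x_1=x_2$, so the face is $\tau$.

\smallskip
(iv) \emph{Dihedral type of order $2r$, with $r=6$ or $8$.} Here $m=1$. Number the vertices of the $2r$-gon so that $\tau=0$ and $z_0=\{0,2\}$. For $2\le 2t<r$, folding along the wall through the vertex $t+1$ takes $\{0,2t\}$ to $\{0,2t+2\}$. We thus reach $\{\tau,-\tau\}$, which is free.

\smallskip
If $W$ is reducible, let $I$ consist of some entire factors, with Weyl group $W'$, together with a set as above (or the empty set) in one further factor. Perform the above operations in this last factor. The result consists of the joins of all chambers of $W'$ with the faces of a free set. It is free, because only one chamber of $W'$ has all simple roots positive.
\end{proof}

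\noindent{\bf Proof of Proposition \ref{cut}.}
We use induction on $n$, the case $n=0$ being trivial. By Claim \ref{onegood} it suffices to show that if $T+j$ is good, then so is $T+i$, where $i,j\notin T$ are distinct. Below, all functions are bounded by $1$, the thickness is large, and $\delta_1,\delta_2,\delta_3>0$ depend only on $\epsilon$ and $n$. The induction hypothesis can be applied on average over links: if the mean of $\|\cdot\|_*$ is at least $\epsilon$, then $\|\cdot\|_*\ge\epsilon/2$ in at least an $\epsilon/2$ fraction of them.

Let $\phi$ be a function on $\Delta(T+i)$ with $\|\phi\|_*\ge\epsilon$. Induction in the links of the vertices of type $j$ gives functions $g,f_t$ with
$$\EE\,\phi(C_{T+i})\,g(C_{T+j})\prod_{t\in T}f_t(C_{T+i+j-t})\ge\delta_1 .$$
Let $\phi'=\EE[\phi\prod_tf_t\mid C_{T+j}]$. Then $\EE[\phi'\phi\prod_tf_t]=\EE(\phi')^2\ge\delta_1^2$. Each of $\phi$ and the $f_t$ misses a type in $T+j$, so $\|\phi'\|_*\ge\delta_1^2$. Since $T+j$ is good, there are functions $g_j,g_t$ with
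$$\EE\,\phi(C_{T+i})\,g_j(C_T)\prod_{t\in T}f_t(C_{T+i+j-t})\,g_t(C_{T+j-t})\ge\delta_2 .$$
If $T=\emptyset$ we are done. Otherwise, in the link of each vertex of type $i$, regard $\phi g_j$ as a function on faces of type $T$. The last inequality says that its norm $\|\cdot\|_*$ is at least $\delta_2$ on average. Induction in these links gives functions $g'_t$ with
$$\EE\,\phi(C_{T+i})\,g_j(C_T)\prod_{t\in T}g'_t(C_{T+i-t})\ge\delta_3 .$$
Hence $\|\phi\|_\square\ge\delta_3$. \qed

\subsection{The Limit Complex}

Take independent uniform variables $\xi_J\in[0,1]$, one for each nonempty $J\subset S$. A \emph{limit $k$-cochain} is a family $F=(F_I)_{|I|=k+1}$, where $F_I$ is an $\FF_2$-valued Borel function of $(\xi_J)_{J\subset I}$. Put
$$(dF)_I=\sum_{j\in I}F_{I-j},\qquad|F|=\sum_I\Pr(F_I\ne0),\qquad|[F]|=\inf_G|F+dG| .$$
Let $\kappa(n,k)$ be the infimum of $|dF|/|[F]|$ over all $F$ with $|[F]|>0$. In particular $\kappa(n,-1)=n+1$.

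\begin{claim}\label{mono}
$\kappa(n,k)\le\kappa(n-1,k-1)$ for $0\le k<n$.
\end{claim}
\begin{proof}
Fix $i\in S$ and a limit $(k-1)$-cochain $F'$ on $S-i$. Let $\chi$ be the indicator of $\xi_{\{i\}}\le\frac12$. Put $F_{I+i}=\chi F'_I$, and $F_I=0$ if $i\notin I$. Then $|dF|=\frac12|dF'|$. Given $G$, write $G'_I=G_I$ and $G''_I=G_{I+i}$ for $i\notin I$. The components of $F+dG$ whose type contains $i$ form the family $\chi F'+G'+dG''$. Fixing all $\xi_J$ with $i\in J$, we get
$$|F+dG|\ge\tfrac12|[F'+G']|+\tfrac12|[G']|\ge\tfrac12|[F']| .$$
So $|[F]|\ge\frac12|[F']|$.
\end{proof}

\begin{proposition}\label{additive}
As $q\to\infty$,
\begin{enumerate}
\item[(i)] $\kappa_k(\Delta)\le\kappa(n,k)+o(1)$;
\item[(ii)] $|d\alpha|\ge\kappa(n,k)|[\alpha]|-o(1)$, uniformly in $\alpha\in C^k(\Delta)$.
\end{enumerate}
\end{proposition}

The proof adapts the construction of hypergraph limits by Elek and Szegedy \cite{ES}, with Proposition \ref{cut} taking the place of the product structure. It suffices to prove both statements for limits along a nonprincipal ultrafilter, for a sequence $\Delta_\nu$ of one Coxeter type with $q\to\infty$.

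Let $\Omega$ be the ultraproduct of the sets of chambers, with its Loeb probability measure. Let $\cB_I$ be the $\sigma$-algebra generated by the null sets and the ultraproducts of sets that depend only on $C_I$. We use the standard fact that a bounded $\cB_I$-measurable function is almost everywhere an ultralimit of functions on $\Delta_\nu(I)$ with the same bound, which can be taken to be indicators if it is an indicator. Integrals commute with these ultralimits. Put
$$\cL_I=\bigvee_{j\in I}\cB_{I-j},\qquad\cZ_I=\bigvee_{j\in I}\cB_{S-j}.$$

\begin{claim}\label{indep}
Let $I\ne\emptyset$.
\begin{enumerate}
\item[(a)] A $\cB_I$-measurable variable that is independent of $\cL_I$ is independent of $\cZ_I$.
\item[(b)] If $\cG\subset\cB_I$ is countably generated, there is a $\cB_I$-measurable uniform variable in $[0,1]$ that is independent of $\cL_I\vee\cG$.
\end{enumerate}
\end{claim}
\begin{proof}
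(a) Let $\phi=\lim\phi_\nu$ be a function of the variable, with mean zero and bounded by $1$. It is orthogonal to $L^2(\cL_I)$. Taking ultralimits of the maximizing functions shows that $\lim\|\phi_\nu\|_\square=0$. By Proposition \ref{cut}, $\lim\|\phi_\nu\|_*=0$. So $\phi$ is orthogonal to all products of bounded $\cB_{S-j}$-measurable functions, $j\in I$. These products span a dense subspace of $L^2(\cZ_I)$.

(b) We may assume that $\cG$ is generated by the ultraproducts of sets $G^1_\nu,G^2_\nu,\ldots\subset\Delta_\nu(I)$. Let $N=|\Delta_\nu(I)|$. Since $|\Delta_\nu(I-j)|\le N/q$, there are at most $2^{|I|N/q}$ subsets of $\Delta_\nu(I)$ of the form $\{C_{I-j}\in Y_j\text{ for all }j\in I\}$. Fix $t$, and let $Y$ range over the intersections of such sets with the atoms defined by $G^1_\nu,\dots,G^t_\nu$. Choose $u_\nu:\Delta_\nu(I)\to[0,1]$ with independent uniform values. For given $Y$ and $r\in\{1,\dots,t\}$, Hoeffding's inequality shows that
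$$\Big|\Pr\big(Y\cap\{u_\nu\le r/t\}\big)-\frac rt\Pr(Y)\Big|\le\frac1t$$
fails with probability at most $2e^{-2N/t^2}$. For large $q$, some $u_\nu$ therefore satisfies all these inequalities. Let $t$ grow slowly with $\nu$ and take the ultralimit of $u_\nu$.
\end{proof}

By (b), we may fix $\cB_I$-measurable uniform variables $\xi_I$ on $\Omega$, with $\xi_I$ independent of $\cL_I$.

\begin{claim}\label{coords}
Let a $\cB_I$-measurable real variable $\phi_I$ be given for each nonempty $I$. Then there are $\cB_I$-measurable uniform variables $\xi'_I$ such that all the $\xi_I$ and $\xi'_I$ are mutually independent, and each $\phi_I$ is almost everywhere a Borel function of $(\xi_J,\xi'_J)_{J\subset I}$.
\end{claim}
\begin{proof}
Treat the sets $I$ in order of decreasing size. Let $R$ be the conditional distribution function of $\phi_I$ given $\cL_I\vee\sigma(\xi_I)$. Take $u$ from Claim \ref{indep}(b) with $\cG=\sigma(\xi_I,\phi_I)$, and put
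$$\xi'_I=(1-u)R(\phi_I-)+uR(\phi_I).$$
This variable is uniform conditionally on $\cL_I\vee\sigma(\xi_I)$, and $\phi_I$ is almost surely the $\xi'_I$-quantile of $R$. The random function $R$ is determined by its values at the rationals. Hence it is a Borel function of $\xi_I$ and of countably many variables, each measurable with respect to some $\cB_{I-j}$. Encode these variables into the corresponding $\phi_{I-j}$, keeping the information already there, and continue. As $\cB_\emptyset$ is trivial, this gives the required Borel functions.

The pair $(\xi_I,\xi'_I)$ is uniform on the square and independent of $\cL_I$. By Claim \ref{indep}(a) it is independent of $\cZ_I$, which contains $\cB_J$ for all $J\not\supset I$. Listing the pairs by increasing size of $I$ shows that they are mutually independent.
\end{proof}

\noindent{\bf Proof of Proposition \ref{additive}.}
(i) Let $F$ be a limit cochain with $|[F]|>0$. Write $F(\xi)=\lim\alpha_\nu$, so that $\lim|d\alpha_\nu|=|dF|$. Choose $\psi_\nu$ with $|\alpha_\nu+d\psi_\nu|=|[\alpha_\nu]|$. By Claim \ref{coords} we can write $\lim\psi_\nu=G(\xi,\xi')$. For each fixed value of $\xi'$, the family $G(\cdot,\xi')$ is a limit cochain. Therefore
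$$\lim|[\alpha_\nu]|=\EE_{\xi'}|F+dG(\cdot,\xi')|\ge|[F]|,$$
and $\lim\kappa_k(\Delta_\nu)\le|dF|/|[F]|$.

(ii) Given $\alpha_\nu$, write $\lim\alpha_\nu=F(\xi,\xi')$. A measure isomorphism between $[0,1]^2$ and $[0,1]$ turns $F$ into a limit cochain. For every limit $(k-1)$-cochain $G$, the family $G(\xi,\xi')$ is an ultralimit of cochains of $\Delta_\nu$. Hence $\lim|[\alpha_\nu]|\le|[F]|$, while $\lim|d\alpha_\nu|=|dF|\ge\kappa(n,k)|[F]|$. \qed

\subsection{Small Cochains}

Proposition \ref{additive}(ii) gives no information on cochains of norm $o(1)$. We split such a cochain into pieces, each of which is dense in some link, in the spirit of the fat faces of \cite{KKL,EK}. To control the interaction between the pieces we need a mixing estimate. Estimates of this kind are well known (see e.g.\ \cite{EK}); we include a proof. Let $E_I$ be the conditional expectation given $C_I$, acting on functions on chambers.

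\begin{claim}\label{mix}
If $I\cap J=\emptyset$, then $\|E_IE_J-E_\emptyset\|_{2\to2}\to0$ as $q\to\infty$.
\end{claim}
\begin{proof}
Let $r=\ell(w_S)$, and run the Markov chain $P=(E_IE_JE_I)^r$ from a chamber $D$. With probability $1-O_n(1/q)$, a step $E_I$ replaces the Weyl distance $y$ from $D$ by the longest element of $yW_{S-I}$. The same holds for $J$. Since $(S-I)\cup(S-J)=S$, the chain ends opposite to $D$ with probability $1-O_n(1/q)$. The kernel of $P$ depends only on the Weyl distance, since $P$ lies in the Hecke algebra. So the rows of the symmetric matrix $P-E_\emptyset$ have $\ell^1$-norm $O_n(1/q)$, and
$$\|E_IE_J-E_\emptyset\|^{2r}=\|P-E_\emptyset\|=O_n(1/q).\qedhere$$
\end{proof}

\noindent{\bf Proof of Theorem \ref{limit}.}
Put $\kappa=\kappa(n,k)$. It suffices to show that $\kappa_k(\Delta)\to\kappa$. Indeed, this applies in particular to $X_{n,m}$, which is a building of type $A_1^{n+1}$, and Theorem \ref{partition} then identifies the limit for $k=n-1$. By Proposition \ref{additive}(i), only the lower bound remains.

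Let $\alpha\in C^k(\Delta)$ be minimal. Fix $0<\delta<1$ and put $t_s=\delta^{k+1-s}$ for $0\le s\le k+1$. For a cochain $R$ and a face $\sigma$, let $R_\sigma=\{\tau-\sigma:\sigma\subset\tau\in R\}$, with its norm taken in $\lk(\sigma)$.

Start with $R=\alpha$, and go through all faces $\sigma$ with $0\le|\sigma|\le k+1$ in order of increasing size. If $|R_\sigma|\ge t_{|\sigma|}$, \emph{select} $\sigma$: let $\alpha^\sigma$ be the set of faces of $R$ that contain $\sigma$, and remove it from $R$. Since $t_{k+1}=1$, the pieces $\alpha^\sigma$ partition $\alpha$.

By the triangle inequality, a subset of a minimal cochain is minimal. Write $\alpha^\sigma=\sigma*\beta$, where $\beta$ is a cochain of $\lk(\sigma)$. The map $\beta\mapsto\sigma*\beta$ commutes with $d$ and multiplies norms by $\mu(\sigma)$. So $\beta$ is minimal, and $|\beta|\ge\delta^{k+1}$. Proposition \ref{additive}(ii) in the link, together with Claim \ref{mono}, gives for large $q$
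$$|d\alpha^\sigma|\ge(\kappa-\delta)|\alpha^\sigma| .$$
(If $|\sigma|=k+1$, the ratio is exactly $n-k=\kappa(n-k-1,-1)\ge\kappa$.) Let $U$ be the set of $(k+1)$-faces that have facets in two different pieces. A $(k+1)$-face lies in at most $k+2$ of the $d\alpha^\sigma$, and in at most one if it is not in $U$. Hence
\begin{equation}\label{pieces}
|d\alpha|\ge(\kappa-\delta)|\alpha|-(k+2)|U| .
\end{equation}

Let $R^s$ be the value of $R$ just before the faces of size $s$ are examined. Let $\zeta\in U$ have a facet in $\alpha^\sigma$ and a facet $\tau$ in a later piece, and put $s=|\sigma|$. Then $\tau\in R^s$ and $\sigma\not\subset\tau$. So $\zeta=\tau+x$ for some $x\in\sigma$, and $\pi=\sigma-x$ is contained in $\tau$.

Fix $s\ge1$ and a face $\pi$ of size $s-1$. Let $u=|R^s_\pi|$, and let $v$ be the norm in $\lk(\pi)$ of the set of vertices $x$ for which $\pi+x$ is selected. Since $\pi$ has already been examined, $u<t_{s-1}$. The pieces $\alpha^{\pi+x}$ are disjoint subsets of $R^s$, so $vt_s\le u$. In particular $v\le\delta$. Apply Claim \ref{mix} in $\lk(\pi)$ to each pair of types. The faces $\zeta$ that correspond to $\pi$ have total weight at most
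$$\mu(\pi)\big(uv+o(1)\sqrt{uv}\big)\le\mu(\pi)\,u\,\big(\delta+o(1)\,t_s^{-1/2}\big).$$
Since $\sum_\pi\mu(\pi)|R^s_\pi|\le\binom{k+1}{s-1}|\alpha|$, we get $|U|\le2^{k+1}(\delta+o(1))|\alpha|$, uniformly in $\alpha$. Substitute this in (\ref{pieces}), let $q\to\infty$, and then let $\delta\to0$. \qed

\section{Concluding Remarks}\label{s:conc}

\begin{enumerate}
\item We have not proved Theorem \ref{limit} for buildings with a factor of type $F_4$, $E_6$, $E_7$ or $E_8$. The restriction is used only in Claim \ref{onegood}, so it would suffice to find one good set of each size in those cases. The proof also gives no rate of convergence.

\item For bounded thickness, a factor $\log k$ in the exponent separates Theorem \ref{uniform} from the behaviour at large thickness.
\begin{conjecture}
There is a $c>0$ such that $h_k(\Delta)\ge c^{k+1}$ for every building $\Delta$ and every $0\le k<\dim\Delta$.
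\end{conjecture}

\item For $0<k<n-1$, Theorem \ref{limit} reduces the asymptotics of $h_k(\Delta)$ to a question about the partition matroid. We do not know the exact value of $\eta(n,k)$ in this range. The first case is $\eta(3,1)$.
\end{enumerate}

\end{document}
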